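# Universality of the inverse problem for ramification filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which finite filtered groups are Galois groups of local fields with their ramification filtration? We prove that over $k((t))$, with $k$ any perfect field of characteristic $p$, this question is equivalent to the solvability in $k$ of arbitrary systems of polynomial equations over $\mathbb F_p$. Groups of nilpotent class two suffice, and the problem is NP-hard already over $\mathbb F_p((t))$. For large residue fields the encoding of equations also works in mixed characteristic, with all breaks as close to $1$ as we wish. It follows that the least genus of a Galois cover of the affine line with a given $p$-group is NP-hard to approximate within any constant factor. All results include $p=2$.

## 0. Introduction

Fix a prime $p$. The letter $k$ denotes a perfect field of characteristic $p$, and $K$ a complete discrete valuation field with residue field $k$. A *filtered group* is a finite group $G$ with a decreasing left-continuous family of normal subgroups $G^v$, $v\ge0$, such that $G^0=G$, $G^v=1$ for large $v$, and all breaks are rational. It is *realisable over $K$* if it is isomorphic to the Galois group of a totally ramified extension of $K$, filtered in the upper numbering. The inverse problem for ramification filtrations asks which filtered groups are realisable.

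By a *system* we mean a finite system of polynomial equations with coefficients in $\mathbb F_p$. Our first theorem determines the nature of the inverse problem in equal characteristic.

**Theorem A.** a) *From a system $\mathcal X$ one can construct, in polynomial time, a filtered $p$-group $H_{\mathcal X}$ of nilpotent class $\le2$ with the following property. For every $k$, it is realisable over $k((t))$ if and only if $\mathcal X$ has a solution in $k$.*

b) *Conversely, from any filtered group one can compute a system which, for every $k$, has a solution in $k$ if and only if the group is realisable over $k((t))$. The same is true with $W(k)[1/p]$ in place of $k((t))$.*

The second theorem allows any characteristic and any absolute ramification index. It also shows that the filtration need not be prescribed: a bound on its last break is enough.

**Theorem B.** *Fix $N\ge1$. From a system $\mathcal X$ one can construct, in polynomial time, an integer $q_{\mathcal X}$ and a filtered $p$-group $G_{\mathcal X}$ of nilpotent class $\le2$, with all breaks in $[1,1+p^{-N-1}]$, such that for every $K$ with $|k|\ge q_{\mathcal X}$ the following are equivalent:*

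1. *$\mathcal X$ has a solution in $k$;*
2. *the filtered group $G_{\mathcal X}$ is realisable over $K$;*
3. *the abstract group $G_{\mathcal X}$ is the Galois group of a totally ramified extension of $K$ with all upper breaks less than $1+1/p$.*

*The implications $(2)\Rightarrow(3)\Rightarrow(1)$ hold with no condition on $|k|$.*

The interval cannot shrink to a point, since a realisable $p$-group whose only break is $1$ is elementary abelian.

Now let $k$ be algebraically closed. For a $p$-group $G$, let $g(G)$ be the least genus of a smooth connected projective $k$-curve on which $G$ acts faithfully. Let $g_{\mathbb A^1}(G)\ge g(G)$ be the least genus of a connected $G$-Galois cover of $\mathbb P^1$ which is étale over $\mathbb A^1$.

**Theorem C.** *Let $G=G_{\mathcal X}$. If $\mathcal X$ has a solution in $k$, then $g_{\mathbb A^1}(G)<|G|/(2p^{N+1})$. Otherwise $g(G)\ge(p-1)|G|/(2p^2)$. Hence it is NP-hard to approximate $g$ or $g_{\mathbb A^1}$ within any constant factor.*

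Theorems A and B settle the inverse problem in the sense in which Mnëv's theorem [Mn] settles the realisation problem for matroids. Here are some immediate consequences.

- The fields $k((t))$ and $k'((t))$ realise the same filtered groups if and only if the same systems are solvable in $k$ and in $k'$.
- Boolean satisfiability is expressed by systems containing the equations $x_i^2=x_i$. So realisability is NP-hard over each $k((t))$, and over each $K$ with infinite residue field. It is also NP-hard to decide realisability over *some* finite extension of $\mathbb Q_p$. Unless $\mathrm P=\mathrm{NP}$, no efficiently checkable list of congruences and inequalities describes the realisable groups in these cases.
- Fehm [Fe, Corollary 1.2], relying on a companion preprint, shows that no algorithm decides whether a polynomial over $\mathbb F_p$ has a zero in $\mathbb F_p(z)$. The perfect closure $k$ of $\mathbb F_p(z)$ is an increasing union of copies of $\mathbb F_p(z)$. Granting his result, the inverse problem is therefore undecidable over every $K$ with this residue field.

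We make no hardness claim for a fixed finite extension of $\mathbb Q_p$.

The classical necessary conditions for realisability are in [Se, Ch. IV]. Maus [Ma1] and Miki [Mi1] proved converses for the chain of subgroups, leaving its numbering aside. The breaks themselves have been studied for cyclic and abelian groups [Ma2, Mar, Mi2]. In characteristic $p$ they have been classified for $\mathbb Z/p^n\rtimes\mathbb Z/m$ [OP] and for non-abelian groups of order $p^3$ [El]. The least genus problem is discussed in [PS]; it has been solved for particular families of groups, see [KM] and the references there.

Abrashkin described the ramification subgroups in characteristic $p$ by generators, for nilpotent class less than $p$ in [Ab1] and for class two and all $p$ in [Ab2, Theorem B]. The quadratic expressions in our sections 2 and 3 are those occurring in his generators. As in [Ab2], we cover $p=2$ by keeping products as well as commutators. The fact that such quadratic relations can force a linear map to be multiplicative appears, in another setting, in [Ab2, §5]. For $K=\mathbb F_q((t))$ and odd $p$, the criterion of our Proposition 3.4 follows from Gundlach–Seguin [GS, Proposition 4.6]. We prove directly the formulas we use, because we need infinite residue fields and mixed characteristic.

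Theorem A is proved with two families of characters whose breaks are far apart. The breaks of the commutators then impose approximate bilinear equations on Laurent series. For Theorem B all generators have break $1$, and the available equations are essentially linear relations among the brackets $xy^p-x^py$. Section 4 shows that these relations recover multiplication. The quantities involved must also be linearly independent over $\mathbb F_p$. We arrange this by masking the unknowns, a device used in cryptography by Ishai, Sahai and Wagner [ISW].

In complexity statements $p$ is fixed. Groups are given by the bilinear forms of n.1.1, and filtrations by their breaks and by bases of subspaces. We write $\wp y=y^p-y$. For a complete field $L$ we write $v_L$ for its normalised valuation, $\mathfrak m_L$ for its maximal ideal and $\Gamma_L$ for its absolute Galois group.

## 1. Groups of class two and their realisations

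### 1.1. The groups $G(V,W)$

Let $V\neq0$ be a finite-dimensional $\mathbb F_p$-space and $A=V^*$. Send $f\otimes g\in V\otimes V$ to the class of the cocycle $(a,a')\mapsto f(a)g(a')$ in $H^2(A,\mathbb F_p)$, and denote the image by $\mathcal Q(V)$. The kernel is spanned by the tensors $f\otimes g+g\otimes f$. Thus $\mathcal Q(V)=\Lambda^2V$ for odd $p$, and $\mathcal Q(V)=\operatorname{Sym}^2V$ for $p=2$.

For a subspace $W\subset\mathcal Q(V)$, choose tensors $\xi_1,\dots,\xi_s$ representing a basis of $W$. Define $G(V,W)=A\times\mathbb F_p^s$ with the law
$$(a,z)(a',z')=\bigl(a+a',\ z+z'+(\xi_l(a,a'))_l\bigr).$$
This is the central extension of $A$ by $W^*$ whose class is the inclusion $W\subset H^2(A,\mathbb F_p)$. Since that map is injective, every homomorphism $G(V,W)\to\mathbb F_p$ kills $W^*$. So $W^*$ is the Frattini subgroup, and a subgroup mapping onto $A$ is the whole group.

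### 1.2. Transgression and breaks

Let $L/K$ be totally ramified with group $A=\{\sigma_a\}$, and put $H^1(L)=\operatorname{Hom}_{\rm cont}(\Gamma_L,\mathbb F_p)$. Choose lifts $\tilde\sigma_a\in\Gamma_K$. For $\theta\in H^1(L)^A$ let $\operatorname{tg}\theta\in H^2(A,\mathbb F_p)$ be the class of $\theta(\tilde\sigma_{a+a'}^{-1}\tilde\sigma_a\tilde\sigma_{a'})$. The kernel of $\operatorname{tg}$ consists of the restrictions of characters of $\Gamma_K$.

An embedding of $L$ into an extension $M/K$ with group $G=G(V,W)$ amounts to a linear map
$$W\to H^1(L)^A,\qquad \xi\mapsto\theta_\xi,\qquad\text{with }\operatorname{tg}\theta_\xi=\xi .$$
By n.1.1, such an $M/K$ is automatically totally ramified.

The *break* of $\theta\in H^1(L)$ is the least $s\ge0$ such that $\theta$ kills $\Gamma_L^v$ for all $v>s$. Let $\beta(\theta)=\varphi_{L/K}(s)$ be its image under the Herbrand function. By [Se, Ch. IV], for $v>0$ we have
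$$G^v\text{ maps onto }A^v,\qquad G^v\cap W^*=\{\xi\in W:\beta(\theta_\xi)<v\}^\perp. \tag{1.1}$$

### 1.3. Artin–Schreier characters

Let $s$ be an integer with $0\le s<v_L(p)\le\infty$. On elements of $L_{\rm sep}$ of valuation $\ge-s/p$, the map $\wp$ is additive modulo the maximal ideal. All congruences in this subsection are modulo that ideal.

For $b\in\mathfrak m_L^{-s}$ choose $y$ with $\wp y\equiv b$. Then $\sigma y-y\equiv\chi_b(\sigma)$ for a character $\chi_b\in H^1(L)$ which does not depend on $y$. We use the following standard facts [FV, Ch. III, §2].

- The map $b\mapsto\chi_b$ identifies $\mathfrak m_L^{-s}/(\mathfrak m_L+\wp\,\mathfrak m_L^{-\lfloor s/p\rfloor})$ with the group of characters of break $\le s$.
- If $v_L(b)=-j<0$ and $p\nmid j$, then $\chi_b$ has break $j$.

**Lemma 1.1.** a) *Suppose $\sigma_ab-b\equiv\wp c_a$ with $c_a\in\mathfrak m_L^{-\lfloor s/p\rfloor}$ for all $a\in A$. Then $\operatorname{tg}\chi_b$ is the class of the residue of $c_a+\sigma_ac_{a'}-c_{a+a'}$.*

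b) *Let $\operatorname{char}K=p$, and let $y_f\in L$, $f\in V$, satisfy $\sigma_ay_f=y_f+f(a)$. If $b=\sum_i\wp(y_{f_i})\,y_{g_i}$, then $\chi_b$ is invariant and $\operatorname{tg}\chi_b=\sum_if_i\otimes g_i$.*

*Proof.* a) We have $\wp(\tilde\sigma_ay-y-c_a)\equiv0$. Changing the $c_a$ by integers alters the cocycle by a coboundary, so we may assume $\tilde\sigma_ay\equiv y+c_a$. Then $\tilde\sigma_a\tilde\sigma_{a'}y\equiv y+c_a+\sigma_ac_{a'}$, which gives the formula.

b) Since $\wp(y_f)\in K$, we can take $c_a=\sum g_i(a)y_{f_i}$. The cocycle becomes $\sum f_i(a)g_i(a')$. ∎

## 2. Ramification of bilinear characters over $k((t))$

Here $K=k((t))$. On an algebraic closure of $K$, let $\deg$ be minus the valuation, normalised by $\deg t^{-1}=1$. Let $\partial=t\,d/dt$ on $K_{\rm sep}$. Call $u\in k[t^{-1}]$ *reduced* if its non-constant monomials have exponents prime to $p$. Every element of $H^1(K)$ is $\chi_u$ for a reduced $u$.

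### 2.1. Breaks and derivatives

Suppose $V$ has a basis $\{f_i,g_i\}_{i\in I}$, and $L/K$ is as in n.1.2. Write $f_i=\chi_{u_i}$ and $g_i=\chi_{w_i}$ with $u_i,w_i$ reduced. Assume
$$\deg u_i\le a,\qquad\deg w_i\le b,\qquad a\ge3b.$$
Choose $y_j\in L$ with $\wp y_j=w_j$, and let $\xi=\sum\xi_{ij}f_i\otimes g_j$. By Lemma 1.1, the characters with transgression $\xi$ are the $\chi_h$ with
$$h=\sum\xi_{ij}u_iy_j+c,\qquad c\text{ reduced}.$$
As $\partial y_j=-\partial w_j$, we have
$$\partial h=\sum\xi_{ij}y_j\,\partial u_i-\sum\xi_{ij}u_i\,\partial w_j+\partial c. \tag{2.1}$$

**Lemma 2.1.** *For $\mu\ge a$, one has $\beta(\chi_h)\le\mu$ if and only if $\deg\partial h\le\mu$.*

*Proof.* The element $h$ lies in $L_1=K(y_j:j\in I)$. For $v>a$ we have $\Gamma_K^v\subset\Gamma_L$, so the first condition may be tested over $L_1$. Let $A_1=\operatorname{Gal}(L_1/K)$ and let $\varpi$ be a uniformiser of $L_1$. The formula for the different gives
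$$\kappa:=\deg(\partial\varpi/\varpi)=\int_0^\infty\bigl(1-|A_1^v|^{-1}\bigr)\,dv\le b .$$
Moreover $\psi_{L_1/K}(\mu)=|A_1|(\mu-\kappa)$, because $\mu\geq b$. For $z\in L_1$ we have $\deg\partial z\le\deg z+\kappa$, with equality if $p\nmid v_{L_1}(z)$.

Write $h=h_0+\wp z$ in $L_1$, where $h_0$ is integral or has valuation prime to $p$, and $\deg z\le\max(0,\deg h)/p$. Then
$$\beta(\chi_h)\le\mu\iff\deg h_0\le\mu-\kappa\iff\deg\partial h_0\le\mu,$$
and $\partial h_0=\partial h+\partial z$.

If $\deg c\le a+b$, then $\deg\partial z\le(a+b)/p+b\le a$. If $\deg c>a+b$, then (2.1) gives $\deg\partial h=\deg c>(\deg c)/p+b\ge\deg\partial z$. In both cases the term $\partial z$ does not affect the condition. ∎

### 2.2. The leading bilinear term

Put $\varepsilon=p$ for odd $p$, and $\varepsilon=1$ for $p=2$. Set
$$E_\xi=\sum\xi_{ij}\,(\partial u_i)\,w_j^{1/\varepsilon},\qquad\mu_0=a+\frac b{p\varepsilon}.$$

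**Proposition 2.2.** a) *If $\mu\ge\mu_0$ and some $\theta$ with $\operatorname{tg}\theta=\xi$ has $\beta(\theta)\le\mu$, then $\deg E_\xi\le\mu$.*

b) *Suppose $E_\xi=0$ and all exponents of $t$ in the $u_i$ and $w_i$ are $\equiv-1\pmod p$. Then for each integer $m>\mu_0$ prime to $p$ there is a $\theta$ with $\operatorname{tg}\theta=\xi$ and $\beta(\theta)=m$.*

*Proof.* We apply Lemma 2.1, computing (2.1) modulo elements of degree $\le\mu_0$.

Let $p$ be odd. The element $y_j-w_j^{1/p}=y_j^{1/p}$ has degree $\le b/p^2$. Therefore
$$\partial h\equiv E_\xi+\Bigl(\partial c-\sum\xi_{ij}u_i\partial w_j\Bigr).$$
The expression in parentheses lies in $K$, while the monomials of $E_\xi$ of degree $>a$ have non-integral exponents. This gives a). In b), all exponents of $\sum\xi_{ij}u_i\partial w_j$ are $\equiv-2\pmod p$. So this sum equals $\partial c_0$ with $c_0$ reduced, and we take $c=c_0+t^{-m}$.

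Let $p=2$. The first sum in (2.1) has degree $\le a+b/2=\mu_0$. On a reduced polynomial, $\partial$ only removes the constant term. Hence $\partial h\equiv E_\xi+\partial c$. The monomials of $E_\xi$ of degree $>a$ have even exponents and those of $\partial c$ have odd exponents. This gives a). In b) take $c=t^{-m}$. ∎

## 3. Extensions with breaks below $1+1/p$

Now $K$ is arbitrary. Put $d=\dim V$ and $Q=p^d$.

### 3.1. The abelian layer

For a subgroup $A\subset k$ of order $Q$, let $P(T)=\prod_{a\in A}(T-a)$. This is a separable additive polynomial. Let $\tilde P\in O_K[T]$ be its lift with Teichmüller coefficients.

**Lemma 3.1.** a) *Let $L/K$ be a totally ramified Galois extension with group $A$ of order $Q$, whose only break is $1$. Then there are an embedding $A\subset k$ and an $\eta\in L$ with $v_L(\eta)=-1$ such that*
$$\sigma_a\eta\equiv\eta+[a]\pmod{\mathfrak m_L^{Q/p}}\qquad(a\in A). \tag{3.1}$$

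b) *Every subgroup $A\subset k$ of order $Q$ arises in this way.*

*Proof.* Let $L/K$ be any totally ramified extension of degree $Q$, and let $v_L(\eta)=-1$. Then, coefficientwise,
$$\tilde P(\eta+Z)-\tilde P(\eta)\equiv\tilde P(Z)\pmod{\mathfrak m_L^{Q/p}}. \tag{3.2}$$
Indeed, consider $\binom{p^j}{i}\eta^{p^j-i}$ with $0<i<p^j\le Q$. If $p^{j-1}\mid i$, its valuation is at least $Q-(p^j-p^{j-1})\ge Q/p$. Otherwise $p^2$ divides the binomial coefficient, and the valuation exceeds $Q$.

Also $\tilde P([a])\in pO_K$ for $a\in A$. By Hensel's lemma, the left side of (3.2) has $Q$ roots in $O_L$, and they are congruent to the $[a]$ modulo $\mathfrak m_L^{Q/p}$. So whenever $\tilde P(\eta)\in K$, the extension $L=K(\eta)$ is Galois with group $A$ and satisfies (3.1), and its only break is $1$. Taking for $\tilde P(\eta)$ the inverse of a uniformiser of $K$ proves b).

For a), start with any $\eta_0$ of valuation $-1$. The residues of $\sigma\eta_0-\eta_0$ embed $A$ in $k$. The minimal polynomial $E=\sum c_iT^i$ of $\eta_0$ has $c_i\in O_K$ for $i\ge1$, and $E(\eta_0+Z)\equiv P(Z)\pmod{\mathfrak m_L}$.

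For $j\ge1$, the coefficient of $Z^j$ is $\sum_{i\ge j}\binom ijc_i\eta_0^{i-j}$. Its non-zero summands have distinct valuations modulo $Q$. So they are all integral, and those with $i>j$ lie in $\mathfrak m_L$. Thus $c_j$ reduces to the corresponding coefficient of $P$, whence $\tilde P(\eta_0)+c_0\in\mathfrak m_L$. By (3.2) and Hensel's lemma there is an $\eta\in\eta_0+\mathfrak m_L$ with $\tilde P(\eta)=-c_0\in K$. ∎

### 3.2. Independence of the base field

**Lemma 3.2.** *Let $L/K$ be as in Lemma 3.1. The group of $A$-invariant characters of $\Gamma_L$ of break $\le Q/p$, together with their breaks and transgressions, depends only on $A\subset k$.*

*Proof.* Put $s=Q/p<v_L(p)$. The group $\mathfrak m_L^{-s}/\mathfrak m_L$ is a $k$-space with basis $1,\eta,\dots,\eta^s$, and we identify it with $k[T]_{\le s}$. This identification respects $\wp$ on $k[T]_{\le s/p}$. By (3.1), it turns $\sigma_a$ into the substitution $T\mapsto T+a$.

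By n.1.3, the characters of break $\le s$ form the $A$-module $k[T]_{\le s}/\wp\,k[T]_{\le s/p}$. The break is the degree of a representative whose non-constant monomials have exponents prime to $p$, or zero if that representative is constant. If $b(T+a)-b(T)=\wp c_a(T)$, then by Lemma 1.1 the transgression is the class of $c_a(T)+c_{a'}(T+a)-c_{a+a'}(T)$. None of this involves $K$. ∎

### 3.3. Calculation of the breaks

Recall Moore's criterion: if $a_1,\dots,a_d\in k$ are independent over $\mathbb F_p$, then the matrix $(a_i^{p^j})_{1\le i\le d,\,0\le j<d}$ is invertible. So for $f\in V=A^*$ there is a unique additive polynomial $y_f$ of degree $\le Q/p$ with $y_f|_A=f$. Since $\wp y_f$ vanishes on $A$,
$$\wp y_f=\lambda_A(f)\,P(T)$$
for an injective linear map $\lambda_A:V\to k$.

Up to a factor in $k^\times$, every injective linear $\lambda:V\to k$ has this form. To see this, apply Lemma 3.1 a) to the extension of $k((t))$ defined by the characters $f=\chi_{\lambda(f)/t}$. Its proof gives $P(\eta)=c\in k((t))$, with $c$ of valuation $-1$. Then $\lambda_A(f)c-\lambda(f)/t\in\wp\,k((t))$, and we compare the coefficients of $t^{-1}$.

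For an injective linear $\lambda:V\to k$, an element $\xi=\sum f_i\otimes g_i\in\mathcal Q(V)$ and $n\ge1$, set
$$B_n^\lambda(\xi)=\sum_i\bigl(\lambda(f_i)\lambda(g_i)^{p^n}-\lambda(f_i)^{p^n}\lambda(g_i)\bigr).$$
Set $B_0^\lambda(\xi)=\sum\lambda(f_i)\lambda(g_i)$ if $p=2$, and $B_0^\lambda=0$ if $p$ is odd. These maps are well defined on $\mathcal Q(V)$. Let $n_\lambda(\xi)$ be the least $n$ with $B_n^\lambda(\xi)\ne0$, and put $n_\lambda(0)=\infty$. Scaling $\lambda$ does not change $n_\lambda$.

If $\xi\ne0$, then $n_\lambda(\xi)\le d-1$. Indeed, $\lambda,\lambda^p,\dots,\lambda^{p^{d-1}}$ is a basis of $\operatorname{Hom}(V,k)$. The alternating form defined by $\xi$ takes the value $B^\lambda_{j-i}(\xi)^{p^i}$ on $(\lambda^{p^i},\lambda^{p^j})$ for $i<j$. If this form vanishes, then $p=2$ and $\xi=f\otimes f$ with $f\neq0$, so $B_0^\lambda(\xi)\ne0$.

**Proposition 3.3.** *Let $L/K$ be as in Lemma 3.1, let $0\ne\xi\in\mathcal Q(V)$, and put $n=n_{\lambda_A}(\xi)$. There is a $\theta$ with $\operatorname{tg}\theta=\xi$ and $\beta(\theta)<1+1/p$ if and only if $n\ge2$. Every such $\theta$ has $\beta(\theta)=1+p^{-n}$.*

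*Proof.* We have $\psi_{L/K}(v)=1+Q(v-1)$ for $v\ge1$. Breaks of characters are integers, so $\beta(\theta)<1+1/p$ means that $\theta$ has break $\le Q/p$. By Lemma 3.2 we may therefore take $L=k((T^{-1}))$ and $K=k((P(T)^{-1}))$.

Write $\xi=\sum f_i\otimes g_i$, choosing an antisymmetric tensor if $p$ is odd. Put $x_i=\lambda_A(f_i)$ and $x_i'=\lambda_A(g_i)$, so that $B^{\lambda_A}_0(\xi)=\sum x_ix_i'$ for every $p$. By Lemma 1.1, the element $b=\sum x_iP(T)y_{g_i}(T)$ has $\operatorname{tg}\chi_b=\xi$.

We compute its break using the adjoints of Ore [Or]. The ring $k[F,F^{-1}]$, with $Fx=x^pF$, acts on the perfect closure of $L$. It has an anti-involution with $x^*=x$ and $F^*=F^{-1}$. For $U$ in this ring, $(Uz)z'\equiv z(U^*z')$ modulo the image of $\wp$. Regard $P$ as an element of this ring, and write $y_{g_i}=Y_i(T)$ with $Y_i\in k[F]$. Then $b\equiv T\cdot C(T)$, where $C=\sum P^*x_iY_i$. Hence
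$$b\equiv\gamma_0T^2+\sum_{m\ge1}\gamma_mT^{1+p^m},$$
where $\gamma_0\in k$, and $\gamma_m$ for $m\ge1$ is the coefficient of $F^m$ in $C+C^*$. This congruence holds modulo $\wp L$, because Artin–Schreier equations are separable.

Now $(F-1)Y_i=x_i'P$, and so $Y_i^*(F^{-1}-1)=P^*x_i'$. Solving these equations in the skew field $k((F^{-1}))$ gives
$$C+C^*=P^*\sum_i\Bigl(\sum_{j\ge1}x_iF^{-j}x_i'-\sum_{j\ge0}x_i'F^{-j}x_i\Bigr)P=-P^*\Bigl(\sum_{j\ge0}F^{-j}B_j^{\lambda_A}(\xi)\Bigr)P .$$
The highest powers of $F$ in $P^*$ and $P$ are $F^0$ and $F^d$. So the highest power in $C+C^*$ is $F^{d-n}$. As $d-n\ge1$, the break of $\chi_b$ is $1+p^{d-n}$.

Any other $\theta$ with transgression $\xi$ is $\chi_b+\chi|_{\Gamma_L}$ with $\chi\in H^1(K)$. If $\chi$ has break $\le1$, then so does its restriction, and $\theta$ has break $1+p^{d-n}$. If $\chi$ has break $j\ge2$, then its restriction has break $1+Q(j-1)$. This exceeds $1+p^{d-n}$, since $n\ge1$ for odd $p$ and $j\ge3$ for $p=2$. So in that case $\theta$ has break $>Q$.

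Finally, $1+p^{d-n}\le Q/p$ if and only if $n\ge2$, and $\varphi_{L/K}(1+p^{d-n})=1+p^{-n}$. ∎

### 3.4. A criterion

**Proposition 3.4.** *Let $G=G(V,W)$.*

a) *If $G$ is the group of a totally ramified extension of $K$ with all breaks $<1+1/p$, then there is an injective linear $\lambda:V\to k$ with $B_0^\lambda|_W=B_1^\lambda|_W=0$.*

b) *Given such a $\lambda$, the following filtration of $G$ is realisable over $K$:*
$$G^v=G\quad(v\le1),\qquad G^v=\{\xi\in W:1+p^{-n_\lambda(\xi)}<v\}^\perp\subset W^*\quad(v>1).$$

*Proof.* a) Let $L$ be the fixed field of $W^*$. The breaks of $L/K$ are positive integers less than $2$, so they equal $1$. Apply Lemma 3.1 a), formula (1.1) and Proposition 3.3, and take $\lambda=\lambda_A$.

b) After scaling we have $\lambda=\lambda_A$. Take $L$ from Lemma 3.1 b). For $\xi$ in a basis of $W$, Proposition 3.3 provides $\theta_\xi$ with $\beta(\theta_\xi)<1+1/p$. Extend by linearity. The bound persists, so $\beta(\theta_\xi)=1+p^{-n_\lambda(\xi)}$ for every $\xi\ne0$. Now use (1.1). ∎

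## 4. Recovering multiplication from the bracket $xy^p-x^py$

In this section $k$ is algebraically closed, $N\ge1$ is fixed, and $R=\mathbb F_p[z_1,\dots,z_r]$ with $r\geq1$.

### 4.1. Rigidity

For $m\ge0$, let $I_m$ and $I_{-m}$ be the kernels of the ring homomorphisms $R\otimes R\to R$ sending $f\otimes g$ to $fg^{p^m}$ and to $f^{p^m}g$ respectively. Put $J=\bigcap_{|m|\le N}I_m$. For an $\mathbb F_p$-linear $\lambda:R\to k$ consider the condition
$$\sum_i\bigl(\lambda(f_i)\lambda(g_i)^p-\lambda(f_i)^p\lambda(g_i)\bigr)=0\quad\text{whenever}\quad\sum_if_i\otimes g_i\in J. \tag{4.1}$$

**Proposition 4.1.** *If $\lambda$ is injective and satisfies* (4.1), *then there are $a\in k^r$ and $\alpha_0,\dots,\alpha_{N-1}\in k$ such that*
$$\lambda(f)=\sum_{i=0}^{N-1}\alpha_if(a)^{p^i},\qquad\alpha_0\ne0. \tag{4.2}$$

*Proof.* Make $R^\vee=\operatorname{Hom}_{\mathbb F_p}(R,k)$ into an $R\otimes k$-module by $(h\nu)(f)=\nu(hf)$. Raising values to the $p$-th power is a semilinear bijection of $R^\vee$ which commutes with $R$. Let $\lambda'=\lambda^p$. The space $R^\vee\otimes_kR^\vee$ embeds in $\operatorname{Hom}(R\otimes R,k)$. Since $J$ is an ideal, (4.1) says that $J$ annihilates
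$$\Omega=\lambda\otimes\lambda'-\lambda'\otimes\lambda .$$
The elements $\lambda,\lambda'$ are independent over $k$. Otherwise all values of $\lambda$ would be roots of a single polynomial $x^p-cx$.

*Step 1: finite support.* Let $z$ be one of the variables, and let $M$ be the $k[z]$-module generated by $\lambda$ and $\lambda'$. The ideal $J$ contains
$$\Delta=\prod_{m=0}^N(1\otimes z-z^{p^m}\otimes1)\prod_{m=1}^N(1\otimes z^{p^m}-z\otimes1).$$
Up to sign, $\Delta$ is monic in $z\otimes1$, so it acts injectively on $k[z]\otimes_kM$. For any $k[z]$-linear $\rho:M\to k[z]$ we conclude that
$$\rho(\lambda)\otimes\lambda'-\rho(\lambda')\otimes\lambda=0,$$
whence $\rho=0$. Thus $M$ is a torsion module.

This holds for every variable. Therefore $\lambda=\sum_{b\in S}\lambda_b$, where $S\subset k^r$ is finite and $\lambda_b\ne0$ lies in the generalised eigenspace $R_b^\vee$ with eigenvalue $b$. The components of $\lambda'$ are $\lambda'_{b^p}=\lambda_b^p$, where $b^p$ is taken coordinatewise.

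*Step 2: the shape of the support.* If all points of $S$ were algebraic over $\mathbb F_p$, a non-zero $h\in\mathbb F_p[z_1]$ would annihilate $\lambda$. Then $\lambda(h)=0$, against injectivity. So there is an $a\in S$ for which the points $a^{p^m}$, $m\in\mathbb Z$, are distinct. Choose it so that $a^{p^m}\notin S$ for $m<0$. Then $\lambda'_a=0$.

For $b\in S$, the component of $\Omega$ in $R_a^\vee\otimes R_{b^p}^\vee$ is therefore $\lambda_a\otimes\lambda_b^p\ne0$. It is annihilated by $J\supset\prod_{|m|\le N} I_m$. An element of $R\otimes R$ which does not vanish at $(a,b^p)$ acts injectively on this space. So $(a,b^p)$ is a zero of some $I_m$, that is, $b^p=a^{p^m}$. This $m$ is unique, and $1\le m\le N$ by the choice of $a$.

Each of the other ideals contains an element acting injectively. Hence $I_m$ alone annihilates the component:
$$(z_i^{p^m}\lambda_a)\otimes\lambda_b^p=\lambda_a\otimes(z_i\lambda_b^p)\qquad(1\le i\le r).$$
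So $\lambda_b^p$, and hence $\lambda_b$, is an eigenvector of every $z_i$. This means that $\lambda_b(f)=\lambda_b(1)f(b)=\lambda_b(1)f(a)^{p^{m-1}}$, with $\lambda_b(1)\ne0$. Summing over $S$ gives (4.2). ∎

### 4.2. Truncation

Let $R_D\subset R$ be the space of polynomials of total degree $\le D$. Put $J_D=J\cap(R_D\otimes R_D)$.

**Corollary 4.2.** *There is a $D\ge4N$, depending only on $p$ and $N$, with the following property for $r=2,3$ and all algebraically closed $k$. If $\lambda:R_D\to k$ is linear, injective, and satisfies* (4.1) *for the tensors in $J_D$, then $\lambda|_{R_{4N}}$ has the form* (4.2).

*Proof.* The property for one $D$ implies it for all larger $D$. Suppose that for some $r$ there are counterexamples $\lambda_D:R_D\to k_D$ for all $D\ge4N$. Together they define a linear map from $R$ to a non-principal ultraproduct of the fields $k_D$. This map is injective and satisfies (4.1), so it has the form (4.2). On $R_{4N}$, this amounts to finitely many equations and one inequation in $a$ and the $\alpha_i$. By Łoś's theorem these are solvable for some $\lambda_D$, a contradiction. ∎

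**Lemma 4.3.** *Let $\lambda:\mathbb F_p[z]_{\le2N}\to k$ be injective and of the form* (4.2). *Then $a\in k$ is determined by $\lambda$. It lies in every perfect subfield $k_0$ which contains the values of $\lambda$.*

We call $a$ the *base point* of $\lambda$.

*Proof.* By injectivity, $a$ is not a root of a non-zero polynomial of degree $\le2N$ over $\mathbb F_p$. So $a^{p^j}\ne a$ for $1\le j\le2N$. Suppose $a'$ gives a second expression. Evaluations at $2N$ or fewer distinct points are linearly independent on $\mathbb F_p[z]_{\le2N}$. Hence $a=a'^{\,p^i}$ and $a'=a^{p^j}$ with $0\le i,j<N$, which forces $i=j=0$. By uniqueness $a$ is fixed by $\operatorname{Aut}(k/k_0)$, so $a\in k_0$. ∎

## 5. Proof of Theorem A — Laurent series fields

### 5.1. The group $H_{\mathcal X}$

By naming intermediate results, we may assume that all equations of $\mathcal X$ have degree $\le2$. Call the unknowns now present *basic*. For each basic unknown $x=x^{(1)}$, adjoin unknowns $x^{(2)},\dots,x^{(p+1)}$ and equations $x^{(e+1)}=x\,x^{(e)}$ for $1\le e\le p$. Solvability is unaffected. Let $x_1,\dots,x_r$ be all the unknowns.

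Put $n=2r+r(r+1)/2$. Fix a bijection $(i,j)\mapsto l=l(i,j)$ from the pairs $1\le i\le j\le r$ onto $\{2r+1,\dots,n\}$. Let $V$ have the basis $f_i,g_i$, where $i\in I=\{-n,\dots,n+1\}$, and write $[i,j]=f_i\otimes g_j$. Let $W\subset\mathcal Q(V)$ be spanned by the following elements:

- (R1) $[i,0]-[0,i]$ for $i\in I$;
- (R2) $[i,1]-[i+1,0]$ for $1\le i\le n$;
- (R3) $[-i,-j]-[-l,l-i-j]$ for $1\le i\le j\le r$;
- (R4) for each equation $\Phi=\sum_{i\le j}c_{ij}x_ix_j+\sum_i c_ix_i+c_0=0$, the element
$$\sum_{i\le j}c_{ij}\bigl([-l,l]-[-i,i]-[-j,j]+[0,0]\bigr)+\sum_ic_i\bigl([-i,i+1]-[1,0]\bigr)+c_0[2,0].$$

Given elements $\tau\ne0$ and $U_1,\dots,U_n$ of a field of characteristic $p$, put
$$\omega_i=\tau^i\ \ (i\ge0),\qquad\omega_{-i}=\tau^{-i}U_i\ \ (i\ge1),\qquad x_i=(U_i-1)/\tau\ \ (i\le r). \tag{5.1}$$
The substitution $[i,j]\mapsto\omega_i\omega_j$ sends (R1) and (R2) to $0$. It sends (R3) and (R4) respectively to
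$$\tau^{-i-j}(U_iU_j-U_l)\qquad\text{and}\qquad\tau^2\Phi(x)+\sum c_{ij}(U_l-U_iU_j). \tag{5.2}$$

For integers $a_0\equiv b_0\equiv1\pmod p$, set
$$a_i=a_0-pi,\quad b_i=b_0-p\varepsilon i,\quad a=a_{-n},\quad b=b_{-n},\quad\mu=a_0+b_0/\varepsilon-p(n+3).$$
With $\mu_0$ as in n.2.2, we have $\mu-\mu_0=b_0(p-1)/(p\varepsilon)-p(2n+3)-n$. Take the least $b_0$ with $b_{n+1}>0$ and $\mu-\mu_0\ge2\dim W$. Then take the least $a_0$ with $a_{n+1}>3b$. The numbers $a_i,b_i$ are positive, distinct and prime to $p$. Choose a basis $\xi_1,\dots,\xi_s$ of $W$ and distinct integers $m_1,\dots,m_s\in(\mu_0,\mu]$ prime to $p$.

Let $H=H_{\mathcal X}$ be $G(V,W)$ with the following filtration.

- For $v\le a$, $H^v$ is the common kernel of the $f_i$ with $a_i<v$ and the $g_i$ with $b_i<v$.
- For $v>a$, $H^v\subset W^*$ is the annihilator of the $\xi_e$ with $m_e<v$.

The construction takes polynomial time and does not involve $k$.

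### 5.2. From a solution to an extension

Let $x\in k^r$ solve $\mathcal X$. In (5.1) take $\tau=t^p$, $U_i=1+\tau x_i$ for $i\le r$, $U_i=1$ for $r<i\le2r$, and $U_{l(i,j)}=U_iU_j$. Put
$$u_i=t^{-a_0}\omega_i,\qquad w_i=t^{-b_0}\omega_i^{\varepsilon}.$$
These are polynomials in $t^{-1}$ of degrees $a_i$ and $b_i$, and all their exponents of $t$ are $\equiv-1\pmod p$. The degrees are distinct. So the characters $f_i=\chi_{u_i}$ and $g_i=\chi_{w_i}$ define a totally ramified extension $L/K$ with group $A$, and $A^v$ is the image of $H^v$.

By (5.2), for all $\xi\in W$ we have
$$E_\xi=-t^{-a_0-b_0/\varepsilon}\sum\xi_{ij}\omega_i\omega_j=0 .$$
Proposition 2.2 b) gives characters $\theta_{\xi_e}$ with $\beta(\theta_{\xi_e})=m_e$. Extend by linearity. As the $m_e$ are distinct, $\beta(\theta_\xi)$ is the largest $m_e$ such that $\xi_e$ occurs in $\xi$. By (1.1), the resulting extension realises $H$.

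### 5.3. From an extension to a solution

Suppose $H$ is realised over $K=k((t))$. Let $L$ be the fixed field of $W^*$. Then $f_i=\chi_{u_i}$ and $g_i=\chi_{w_i}$, with $u_i,w_i$ reduced of degrees $a_i,b_i$. Also $\beta(\theta_\xi)\le\mu$ for all $\xi\in W$.

Write $\operatorname{ord}=-\deg/p$, and put
$$\omega_i'=\partial u_i/\partial u_0\in K,\qquad\omega_i''=(w_i/w_0)^{1/\varepsilon}.$$
Both have order $i$. Divide $E_\xi$ by $(\partial u_0)w_0^{1/\varepsilon}$ and apply Proposition 2.2 a). This gives
$$\operatorname{ord}\sum\xi_{ij}\omega_i'\omega_j''\ge n+3\qquad(\xi\in W).$$

Put $\tau=\omega_1'$ and $U_i=\tau^i\omega'_{-i}\in O_K^\times$, and define $\omega_i$ and $x_i$ by (5.1). Then $\omega_i'=\omega_i$ for $i\le1$. By (R1), (R2) and induction, the differences $\omega_i'-\omega_i$ and $\omega_i''-\omega_i$ have order $\ge n+3$ for all $i$. All the $\omega_i$ have order $\ge-n$, so
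$$\operatorname{ord}\sum\xi_{ij}\omega_i\omega_j\ge3\qquad(\xi\in W).$$
By (5.2), $\operatorname{ord}\Phi(x)\ge1$ for every equation $\Phi$.

It remains to show that the $x_i\in K$ are integral. Each has order $\ge-1$. If a basic unknown $x$ were not integral, then $\operatorname{ord}x\le-1/p$. The adjoined equations would give $\operatorname{ord}x^{(e)}=e\operatorname{ord}x$ by induction. Then $\operatorname{ord}x^{(p+1)}<-1$, which is impossible. So the basic unknowns are integral, and by the same equations so are the others. The residues of the $x_i$ solve $\mathcal X$ in $k$. This proves part a).

### 5.4. The reverse reduction

Let $G\ne1$ be a filtered group, and let $(K,\pi)$ be $(k((t)),t)$ or $(W(k)[1/p],p)$. For $g\ne1$ put
$$i(g)=1+\int_0^{u(g)}(G:G^v)\,dv,\qquad u(g)=\max\{v:g\in G^v\}.$$
A totally ramified $G$-extension $L/K$ with uniformiser $\varpi$ realises the filtration exactly when $v_L(g\varpi-\varpi)=i(g)$ for all $g\neq1$. If some $i(g)$ is not an integer, we output the system $1=0$.

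Otherwise put $\delta=\sum_{g\ne1}i(g)$. We ask for an Eisenstein polynomial $E$ of degree $|G|$ and polynomials $r_g\in O_K[T]$ of smaller degree, with $r_1=T$. They are required to satisfy, in the ring $O_K[T]/(E,\pi^{2\delta+1})$,
$$E(r_g)=0,\qquad r_h(r_g)=r_{gh},\qquad r_g-r_h=T^{\,i(g^{-1}h)}\cdot(\text{unit})\quad(g\ne h). \tag{5.3}$$
In terms of the $t$-adic digits or the Witt components of the coefficients, this is a system over $\mathbb F_p$ which does not depend on $k$. A realisation clearly gives a solution.

Conversely, given a solution, let $L=K(\varpi)$ with $E(\varpi)=0$, and put $\rho_g=r_g(\varpi)$. The polynomial $E-\prod_g(T-\rho_g)$ has degree $<|G|$, and its values at the $\rho_g$ have valuation $>2\delta$. By Lagrange interpolation its coefficients have valuation $>\delta$. Hence $v_L(E'(\rho_g))=\delta$.

Hensel's lemma now gives roots $\varpi_g\equiv\rho_g\pmod{\mathfrak m_L^{\delta+1}}$ of $E$. They are distinct modulo $\mathfrak m_L^{\delta+1}$, so $L/K$ is Galois. By (5.3), the automorphisms $\sigma_g:\varpi\mapsto\varpi_g$ satisfy $\sigma_g\sigma_h=\sigma_{gh}$ and $v_L(\sigma_g\varpi-\varpi)=i(g)$. This proves part b). ∎

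## 6. Proof of Theorem B — arbitrary base fields

### 6.1. Masking the unknowns

By naming intermediate results, copying unknowns and adding spare ones, we bring every equation of $\mathcal X$ to the form
$$x_l=\Phi(x_i,x_j),$$
where $i,j,l$ are distinct and $\Phi$ has degree $\le1$ in each variable. We may assume that there is at least one equation, and that every index occurs in some equation.

Introduce unknowns $y_i,r_i$ for each $i$. For each equation write
$$\Phi(y_i-r_i,y_j-r_j)=\Phi_1(y_i,y_j)+\Phi_2(y_i,r_j)+\Phi_3(r_i,y_j)+\Phi_4(r_i,r_j),$$
with each $\Phi_e$ of degree $\le1$ in each variable. Take three new unknowns $s_1,s_2,s_3$ for this equation, and replace it by
$$s_1=r_l+\Phi_1(y_i,y_j),\quad s_2=s_1+\Phi_2(y_i,r_j),\quad s_3=s_2+\Phi_3(r_i,y_j),\quad y_l=s_3+\Phi_4(r_i,r_j).$$
Denote the new system by $\mathcal Y$. Each of its equations $\gamma$ has the form
$$u_4=u_3+\Phi_\gamma(u_1,u_2)$$
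with four distinct unknowns. We write $u\in\gamma$ if $u$ is one of these four.

A solution of $\mathcal Y$ gives the solution $x_i=y_i-r_i$ of $\mathcal X$. Conversely, let $x$ solve $\mathcal X$ in $k$. Treating the $r_i$ as indeterminates and putting $y_i=x_i+r_i$, we obtain a solution of $\mathcal Y$ in $k[r]$ with the following property:

$(*)$ *every unknown becomes a non-constant polynomial, and for each $\gamma$ the polynomials $u_1,u_2,u_3$ are algebraically independent over $k$.*

Indeed, these three are $r_i+\text{const}$, $r_j+\text{const}$, and $r_l$ plus a polynomial in $r_i,r_j$.

### 6.2. The group $G_{\mathcal X}$

Let $\mathcal S$ be the polynomial ring over $\mathbb F_p$ in the unknowns of $\mathcal Y$, with further invertible indeterminates $c_u$ and $c_\gamma$ adjoined, one for each unknown and one for each equation. No equations are imposed in $\mathcal S$. For $u\in\gamma$ put $\hat u=u$ if $u\ne u_4$, and $\hat u=u_3+\Phi_\gamma(u_1,u_2)$ if $u=u_4$.

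To each $\gamma$, and to each pair $u\in\gamma$, we attach a *chart*. It consists of a polynomial ring and injective linear maps $\iota^q$, $q\ge1$, from that ring to $\mathcal S$:
$$\iota^q_\gamma:\mathbb F_p[z_1,z_2,z_3]\to\mathcal S,\qquad f\mapsto c_\gamma^q\,f(u_1,u_2,u_3);$$
$$\iota^q_{\gamma,u}:\mathbb F_p[z_1,z_2]\to\mathcal S,\qquad z_1^i\mapsto c_\gamma^q\hat u^i,\qquad z_1^iz_2^j\mapsto c_\gamma^{q-j}c_u^ju^i\quad(j\ge1).$$

Take $D$ from Corollary 4.2. With sums taken over all charts, put
$$V=\sum\iota^1(R_D)\subset\mathcal S,\qquad d=\dim V,\qquad\widetilde W=\bigoplus J_D .$$
The maps $\iota^1\otimes\iota^1$ give a linear map $\operatorname{pr}:\widetilde W\to\mathcal Q(V)$. Let $W$ be its image. For $n\ge1$, define $\widetilde B_n:\widetilde W\to\mathcal S$ on each chart by
$$\sum f_i\otimes g_i\mapsto\iota^{1+p^n}\Bigl(\sum\bigl(f_ig_i^{p^n}-f_i^{p^n}g_i\bigr)\Bigr).$$
Put
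$$W_n=\operatorname{pr}\Bigl(\bigcap_{1\le m\le n}\ker\widetilde B_m\Bigr)\quad(0\le n<d),\qquad W_n=0\quad(n\ge d).$$
We have $d>D>N$. By the definition of $J$, $W_n=W$ for $n\le N$.

Let $G=G_{\mathcal X}$ be $G(V,W)$ with the filtration
$$G^v=G\ \ (v\le1),\qquad G^v=W_n^\perp\ \ (1+p^{-n-1}<v\le1+p^{-n},\ n\ge0),\qquad G^v=1\ \ (v>2).$$
All its breaks lie in $[1,1+p^{-N-1}]$. In particular, $(2)\Rightarrow(3)$.

For fixed $p$ and $N$, the numbers $d$ and $\dim\widetilde W$ are linear in the size of $\mathcal Y$. For $n<d$, the map $\widetilde B_n$ sends a basis vector of a chart to a sum of boundedly many monomials, whose exponents have $O(d)$ digits. So the construction takes polynomial time.

### 6.3. The implication $(1)\Rightarrow(2)$

Let $\mathcal R\subset\mathcal S$ be the sum of the images of all the $\iota^q$. Expand an element of $\mathcal R$ in Laurent monomials in the $c$'s. The coefficient of $c_\gamma^q$ is a polynomial in the unknowns $u_1,u_2,u_3$ of $\gamma$. Every other monomial involves exactly one $c_u$, and its coefficient is a polynomial in $u$. So by $(*)$, the substitution $\mathcal S\to k[r][c^{\pm1}]$ given by a solution of $\mathcal X$ is injective on $\mathcal R$.

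Consider the non-zero elements of $V$ and of the spaces $\widetilde B_n(\widetilde W)$, $1\le n<d$. There are at most $p^d+d\,p^{\dim\widetilde W}$ of them. They become non-zero Laurent polynomials with exponents $O(p^d)$. Multiply them all together, clear denominators, and multiply by all the $c$'s. The result is a non-zero polynomial of degree less than
$$q_{\mathcal X}:=p^{C(d+\dim\widetilde W)},$$
where $C$ depends only on $p$ and $N$.

If $|k|\ge q_{\mathcal X}$, this polynomial has a non-zero value at some $k$-point. We obtain a homomorphism $\operatorname{ev}:\mathcal S\to k$ which solves $\mathcal Y$, and which is injective on $V$ and on each $\widetilde B_n(\widetilde W)$, $1\le n<d$.

Let $\lambda=\operatorname{ev}|_V$. Since $\operatorname{ev}(\hat u)=\operatorname{ev}(u)$, on each chart $\operatorname{ev}\circ\iota^q$ is $\operatorname{ev}(c_\gamma)^q$ times evaluation at a point independent of $q$. Therefore
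$$B_0^\lambda\circ\operatorname{pr}=0,\qquad B_n^\lambda\circ\operatorname{pr}=\operatorname{ev}\circ\widetilde B_n\quad(n\ge1).$$
Together with the injectivity of $\operatorname{ev}$ and the bound $n_\lambda(\xi)<d$ for $\xi\ne0$, this gives
$$W_n=\{\xi\in W:n_\lambda(\xi)>n\}\qquad(n\ge0).$$
In particular $B_0^\lambda$ and $B_1^\lambda$ vanish on $W$. The filtration of Proposition 3.4 b) is exactly that of $G_{\mathcal X}$.

### 6.4. The implication $(3)\Rightarrow(1)$

By Proposition 3.4 a), there is an injective $\lambda:V\to k$ with $B_1^\lambda|_W=0$. On every chart, $\lambda\circ\iota^1$ satisfies the hypotheses of Corollary 4.2 over $\bar k$. So on $R_{4N}$ it has the form (4.2). Let $a_\gamma\in\bar k^3$ be the point obtained from the chart of $\gamma$.

Let $u\in\gamma$, and let $(b_1,b_2)$ be the point obtained from the chart of this pair. Here $b_2\ne0$, because $\lambda(c_u)\neq0$. Consider the two injective maps
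$$f\mapsto\lambda\bigl(c_\gamma f(\hat u)\bigr),\qquad f\mapsto\lambda\bigl(c_uf(u)\bigr)\qquad(f\in\mathbb F_p[z]_{\le2N}).$$
They are the restrictions of $\lambda\circ\iota^1_{\gamma,u}$ to the polynomials $f(z_1)$ and $z_2f(z_1)$ respectively. So both have the form (4.2) with base point $b_1$.

The second map does not depend on $\gamma$. By Lemma 4.3, $b_1$ is an element $[u]$ of $k$ which depends only on $u$. The first map is also a restriction of $\lambda\circ\iota^1_\gamma$ to a subspace of $R_{4N}$, because $\deg\hat u\le2$. Its base point is therefore $\hat u(a_\gamma)$. By Lemma 4.3 again,
$$[u]=\hat u(a_\gamma)\qquad(u\in\gamma).$$
Hence $[u_4]=[u_3]+\Phi_\gamma([u_1],[u_2])$ for every $\gamma$. So $\mathcal Y$, and with it $\mathcal X$, has a solution in $k$. No assumption on $|k|$ was used here. ∎

## 7. Proof of Theorem C — curves

Let $k$ be algebraically closed and $G=G_{\mathcal X}$. Suppose $G$ acts faithfully on a curve of genus $g$, with quotient of genus $g'$. For each branch point $y$ choose an inertia group $I_y$. The Riemann–Hurwitz formula reads
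$$\frac{2g-2}{|G|}=2g'-2+\sum_y\delta_y,\qquad\delta_y=2\Bigl(1-\frac1{|I_y|}\Bigr)+\int_1^\infty\Bigl(1-\frac1{|I_y^v|}\Bigr)dv\ \ge1 .$$
If $g'=0$ and there is a single, totally ramified, branch point, it becomes
$$\frac{2g}{|G|}=\int_1^\infty\Bigl(1-\frac1{|G^v|}\Bigr)dv. \tag{7.1}$$

Suppose $\mathcal X$ has a solution in $k$. By Theorem B, $G$ is realisable over $k((t))$. By the theorem of Harbater and Katz–Gabber [Ha, Ka], every finite Galois $p$-extension of $k((t))$ is the completion of a cover of $\mathbb P^1$ with the same group, totally ramified over one point and étale elsewhere. For this cover, (7.1) gives $2g/|G|<p^{-N-1}$.

Conversely, suppose some action has $2g/|G|<(p-1)/p^2$. Then $2g'-2+\sum\delta_y<1/4$. Recall that $G$ has the elementary abelian quotient $A$ of rank $d\ge3$.

If $g'\ge1$, then $g'=1$ and the cover is étale. This is impossible, because a curve of genus one has $p$-rank at most $1$. So $g'=0$, there are at most two branch points, and the images of the inertia groups generate $A$. If there were two branch points, one inertia group would have order $\ge p^2$. Then $-2+\sum\delta_y\ge2-2/p-2/p^2\ge1/2$, a contradiction.

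Thus there is exactly one branch point, and by n.1.1 its inertia group is $G$. If $G^{1+1/p}$ were non-trivial for this cover, (7.1) would give $2g/|G|\ge(p-1)/p^2$. So all breaks are less than $1+1/p$, and Theorem B shows that $\mathcal X$ has a solution in $k$.

The two bounds of the theorem have ratio $(p-1)p^{N-1}$, and $N$ is arbitrary. An approximation of $g$ or $g_{\mathbb A^1}$ within a fixed factor would therefore decide the solvability of $\mathcal X$, and in particular Boolean satisfiability. ∎
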